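\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}_q}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\FF}{\mathbb F}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ii}{\mathrm i}
\newcommand{\rev}{\mathrm{rev}}

\title{Quantum $osp(1|2n)$ at Roots of Unity and\\ Invariants of Three-manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=e^{2\pi\ii/N}$, where $N$ is twice an odd number. Blumen showed that a quotient $U_q^{(N)}(osp(1|2n))$ of quantum $osp(1|2n)$ is a pseudo-modular Hopf algebra, and so yields an explicit invariant of closed oriented $3$-manifolds.

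A short proof of this theorem is given, including the ribbon Hopf structure and the values of all constants. It uses no Birman-Wenzl-Murakami algebras, tilting modules or affine Weyl groups. It also shows that the modules involved are irreducible and that the $S$-matrix is invertible, so the algebra is in fact modular.
\end{abstract}

\section{Introduction}

Reshetikhin and Turaev \cite{RT2} obtain an invariant of $3$-manifolds from a ribbon Hopf algebra and a finite family of its modules. The family must be closed under tensor products, up to summands that quantum traces cannot see, and its Hopf link values must satisfy certain linear equations. For quantum groups the first condition is usually derived from tilting modules \cite{An}, or from Hecke and Birman-Wenzl-Murakami (BWM) algebras \cite{TW,BB}. Le \cite{Le} bypasses it by an integrality argument, which gives the invariants but not the tensor product decomposition.

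The first examples from quantum superalgebras are due to Zhang (see \cite{Z95}). In his thesis \cite{B}, Blumen treated $osp(1|2n)$ for all $n$ when $N\equiv2\pmod4$. His main result \cite[Thms.~5.6.1, 5.6.2]{B} is restated below as Theorems \ref{th:invariant} and \ref{th:modular}. Quantum $osp(1|2n)$ is closely related to quantum $so(2n+1)$ at generic $q$ \cite{Z92,Cl}, but we know of no other proof of Blumen's theorem.

The proof in \cite{B} has three long parts. The Hopf structure comes from computing the coproducts of powers of all root vectors. The tensor product theorem comes from matrix units in quotients of BWM algebras. The linear equations are solved by summing over an affine Weyl group. We replace each part by a short argument.

\subsection{Summary of the proof}

\paragraph{Section \ref{sec:root}.}
The central step is Proposition \ref{prop:pieri}. If $V$ is the fundamental module, then $V_\lambda\otimes V$ is filtered by highest weight modules, and the ribbon element separates the layers. It also separates the possible singular vectors, so the layers are irreducible. A dimension count gives their characters, and the tensor product theorem follows in a few lines.

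The separation of eigenvalues was observed in \cite[\S4.4]{B}, where it is used to define projections. Wenzl \cite{W} also builds modules by repeated tensoring with a small one. The filtration and the description of singular vectors are classical devices of highest weight theory.

\paragraph{Section \ref{sec:top} and Appendix \ref{app:gauss}.}
The Hopf link matrix and the twist matrix are, up to normalisation, the $n$th exterior powers of those for $n=1$. The linear equations therefore follow from a one-variable Gaussian sum and the Cauchy-Binet formula. Determinantal expressions for $S$-matrices of classical type are well known, and go back to the formula of \cite{KP}.

\paragraph{Appendix \ref{app:hopf}.}
The Gram matrix of ordered monomials in root vectors is both triangular and symmetric, hence diagonal. This identifies the defining ideal with the radical of a Hopf pairing, without computing any coproduct. The technique is that of quantum shuffles and Lyndon words \cite{Ro,Lec,CHW}. The closest earlier work is Kharchenko's \cite{Kh} on Borel subalgebras of type $B_n$.

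\medskip
No result of \cite{B} is assumed. We quote the character formula at generic $q$, the Poincar\'e-Birkhoff-Witt theorem, the Drinfel'd double, the Reshetikhin-Turaev functor, the Fenn-Rourke theorem and Gauss's quadratic sum. Each is stated where it is used.

\section{Notation and background}

\subsection{Notation}

Let $X=\mathbb Z^n$ have orthonormal basis $\epsilon_1,\dots,\epsilon_n$. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, $\alpha_n=\epsilon_n$, and $2\rho=(2n-1,\dots,3,1)$. The parity of $\mu\in X$ is $[\mu]=\sum\mu_i\bmod2$. We call $\lambda\in X$ dominant if $\lambda_1\ge\dots\ge\lambda_n\ge0$, or equivalently if
\[ a(\lambda)=2\lambda+2\rho \]
is a strictly decreasing sequence of positive odd integers.

Fix $N=2\ell$ with $\ell$ odd. Outside Section \ref{sec:generic} we set
\[ t=e^{\pi\ii/2N},\qquad q=t^4,\qquad q^{1/2}=t^2,\qquad \theta_\mu=q^{(\mu,\mu+2\rho)}. \]
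Define
\[ \Lambda=\{\lambda\text{ dominant}:a_1(\lambda)<\ell\},\qquad
\overline\Lambda=\{\lambda\text{ dominant}:a_1(\lambda)\le\ell\}. \]
The set $\Lambda$ is the index set $\Lambda_N^+$ of \cite{B}. It is empty unless $N\ge4n+2$, and as in \cite{B} we assume this inequality.

\subsection{$\mathbb Z_2$-graded ribbon Hopf algebras}\label{ss:ribbon}

Modules are finite dimensional and $\mathbb Z_2$-graded, module maps are even, and tensor products obey the sign rule. The following facts are standard (see \cite{Z95}).

Let $R=\sum r'\otimes r''$ be a universal $R$-matrix, $R^T$ its graded flip, and $\Delta'$ the opposite coproduct. Then $R\Delta(a)=\Delta'(a)R$ and $(S\otimes S)R=R$. The invertible element $u=\sum(-1)^{[r']}S(r'')r'$ satisfies
\[ S^2(a)=uau^{-1},\qquad \epsilon(u)=1,\qquad \Delta(u)=(u\otimes u)(R^TR)^{-1}. \]
A ribbon element is an invertible even central element $v$ with
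\[ \epsilon(v)=1,\qquad \Delta(v)=(v\otimes v)(R^TR)^{-1},\qquad S(v)=v,\qquad v^2=uS(u). \]
Write $\str_q\phi=\str(uv^{-1}\phi)$ and $\sdim M=\str_q\mathrm{id}_M$. Each module $W$ defines a central element
\[ C_W=(\mathrm{id}\otimes\str_W)\big[(1\otimes uv^{-1})R^TR\big]. \]

A module $Z$ is \emph{negligible} if $\str_q\phi=0$ for every module map $\phi:Z\to Z$. Direct sums and summands of negligible modules are negligible, since only diagonal blocks contribute to a trace. If $Z$ is negligible then so is $Z\otimes M$: the partial quantum supertrace over $M$ turns an endomorphism of $Z\otimes M$ into one of $Z$ with the same quantum supertrace.

\section{Quantum $osp(1|2n)$ at generic $q$}\label{sec:generic}

This section recalls the quantum superalgebra, defined for any non-zero $q$ with $q^2\ne1$, and its generic characters.

\subsection{The quantum superalgebra}

Let $\FF$ be the free algebra whose basis is the set of words in the letters $1,\dots,n$. Give the letter $i$ the weight $\alpha_i$. For $x,y\in\FF$ of weights $\mu,\nu$ put
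\[ [x,y]=xy-\beta(\mu,\nu)\,yx,\qquad \beta(\mu,\nu)=(-1)^{[\mu][\nu]}q^{(\mu,\nu)}. \]
The \emph{Serre elements} are $[\cdots[[j,i],i]\cdots,i]$ for $i\ne j$, with $1-a_{ij}$ brackets, where $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. Up to sign they are unchanged by reversing words and by $q\mapsto q^{-1}$.

The superalgebra $U_q(osp(1|2n))$ has generators $e_i,f_i$ of parity $[\alpha_i]$ and even generators $K_\mu$, $\mu\in X$. We write $K_i=K_{\alpha_i}$, and $x(e)$, $x(f)$ for the result of substituting the $e_i$, respectively the $f_i$, into $x\in\FF$. The relations are $x(e)=x(f)=0$ for each Serre element $x$, and
\begin{equation}\label{eq:rel}
\begin{gathered}
K_0=1,\qquad K_\mu K_\nu=K_{\mu+\nu},\qquad K_\mu e_i=q^{(\mu,\alpha_i)}e_iK_\mu,\qquad K_\mu f_i=q^{-(\mu,\alpha_i)}f_iK_\mu,\\
e_if_j-(-1)^{[\alpha_i][\alpha_j]}f_je_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}.
\end{gathered}
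\end{equation}
The $K_\mu$ are group-like, and
\begin{equation}\label{eq:hopf}
\begin{aligned}
\Delta(e_i)&=e_i\otimes K_i+1\otimes e_i,& S(e_i)&=-e_iK_i^{-1},\\
\Delta(f_i)&=f_i\otimes1+K_i^{-1}\otimes f_i,& S(f_i)&=-K_if_i.
\end{aligned}
\end{equation}

A \emph{weight module} is a module with a decomposition $M=\bigoplus_{\mu\in X}M_\mu$ such that $M_\mu$ has parity $[\mu]$, $K_\nu$ acts on it by $q^{(\nu,\mu)}$, and $e_i,f_i$ shift weights by $\alpha_i,-\alpha_i$. A \emph{singular vector} is a non-zero weight vector killed by all $e_i$. A \emph{highest weight module} is a weight module generated by a singular vector.

The fundamental module $V$ has a basis $b_0,\dots,b_{2n}$ of weights
\[ (\eta_0,\dots,\eta_{2n})=(\epsilon_1,\dots,\epsilon_n,0,-\epsilon_n,\dots,-\epsilon_1). \]
With $(i_1,\dots,i_{2n})=(1,\dots,n,n,\dots,1)$, the non-zero actions of the $e_i$ and $f_i$ are
\[ f_{i_k}b_{k-1}=b_k,\qquad e_{i_k}b_k=\pm b_{k-1}, \]
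where the sign is negative only for $k=n+1$.

\subsection{Characters}

Put $\ch M=\sum_\mu(\dim M_\mu)Y_1^{2\mu_1}\cdots Y_n^{2\mu_n}$ and $D^\pm_a=\det\big(Y_j^{a_i}\pm Y_j^{-a_i}\big)_{i,j=1}^n$.

\begin{theorem}[\cite{K,Z92}; see also \cite{Zou}]\label{th:char}
For transcendental $q$ and dominant $\lambda$, the irreducible module of highest weight $\lambda$ has character $\chi_\lambda=D^-_{a(\lambda)}/D^-_{2\rho}$.
\end{theorem}

For dominant $\lambda$ let $P_\lambda$ consist of the dominant weights among the $\lambda\pm\epsilon_i$, together with $\lambda$ itself if $\lambda_n>0$. Equivalently,
\begin{equation}\label{eq:P}
P_\lambda=\{\lambda+\eta_k:\ k=0\text{ or }(\lambda,\alpha_{i_k})>0\}.
\end{equation}

\begin{lemma}\label{lem:char}
\begin{itemize}
\item[(i)] $\chi_\lambda\ch V=\sum_{\mu\in P_\lambda}\chi_\mu$.
\item[(ii)] A weight module of character $\chi_\lambda$ has supercharacter $(-1)^{[\lambda]}D^+_{a(\lambda)}/D^+_{2\rho}$.
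\item[(iii)] $D^+_{2\rho}=\prod_j(Y_j+Y_j^{-1})\prod_{i<j}(Y_iY_j-Y_i^{-1}Y_j^{-1})(Y_iY_j^{-1}-Y_i^{-1}Y_j)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $D_a^-\ch V=D^-_a+\sum_i(D^-_{a+2\epsilon_i}+D^-_{a-2\epsilon_i})$. Determinants with two equal rows vanish, and $D^-_{a-2\epsilon_n}=-D^-_a$ when $a_n=1$.

(ii) Substitute $\ii Y_j$ for $Y_j$, and use that the $a_i$ are odd.

(iii) The $(i,j)$ entry is $Y_j+Y_j^{-1}$ times a monic polynomial of degree $n-i$ in $Y_j^2+Y_j^{-2}$. Apply Vandermonde's formula.
\end{proof}

\section{Quantum $osp(1|2n)$ at roots of unity}\label{sec:root}

From now on $q=e^{2\pi\ii/N}$. We define the quotient algebra, construct its modules $V_\lambda$, and decompose their tensor products.

\subsection{The ribbon Hopf algebra $U_q^{(N)}(osp(1|2n))$}

A \emph{root word} is a non-empty initial segment of one of the words
\[ i\,(i+1)\cdots n\,n\cdots(i+1),\qquad 1\le i\le n, \]
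where for $i=n$ this means the single letter $n$. Their weights are the roots $\epsilon_i$ and $\epsilon_i\pm\epsilon_j$, $i<j$. For a root word $w=j_1\cdots j_k$ put $E_w=[\cdots[[j_1,j_2],j_3]\cdots,j_k]\in\FF$.

Let $x\mapsto x^{\rev}$ reverse words and let $x\mapsto\overline x$ conjugate coefficients. The four families of root vectors in \cite{B} are $E_w(e)$, $E_w^{\rev}(e)$, $\overline{E}_w(f)$ and $\overline{E}_w^{\,\rev}(f)$. The algebra
\[ A=U_q^{(N)}(osp(1|2n)) \]
is obtained from $U_q(osp(1|2n))$ by setting their $\ell$th powers equal to $0$, and all $K_{N\mu}$ equal to $1$. (In \cite{B} these relations are introduced as generators of a left ideal. A quotient algebra requires a two-sided ideal, so the algebra is the same.) Since $\ell\ge3$, the $\ell$th powers act on $V$ by zero for reasons of weight. Thus $V$ is an $A$-module.

\begin{theorem}\label{th:ribbon}
The formulas (\ref{eq:hopf}) make $A$ a $\mathbb Z_2$-graded Hopf algebra. It has a universal $R$-matrix of the form
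\begin{equation}\label{eq:R}
R=\mathcal K\Big(1\otimes1+\sum_k x_k(e)\otimes y_k(f)\Big),\qquad
\mathcal K=N^{-n}\sum_{\kappa,\nu\in X/NX}q^{-(\kappa,\nu)}K_\kappa\otimes K_\nu,
\end{equation}
where $x_k,y_k\in\FF$ have the same non-zero weight. For any such $R$, the element $v=uK_{-2\rho}$ is a ribbon element.
\end{theorem}
\begin{proof}
The first two assertions are proved in Appendix \ref{app:hopf}. Conjugation by $K_{2\rho}$ agrees with $S^2$ on the generators. So $v$ is central, with $\epsilon(v)=1$ and $\Delta(v)=(v\otimes v)(R^TR)^{-1}$.

Since $(S\otimes S)R=R$, the element $S(v)$ satisfies the same coproduct formula. Hence $vS(v)^{-1}$ is central and group-like. The degree in the $e_i,f_i$ defines a coalgebra filtration of $A$, so every group-like element is some $K_\mu$. Centrality gives $q^{(\mu,\alpha_i)}=1$ for all $i$, so $\mu\in NX$ and $K_\mu=1$. Thus $S(v)=v$, and $v^2=vS(v)=uS(u)$.
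\end{proof}

The $R$-matrix used in \cite{B} has the form (\ref{eq:R}), and we use nothing about $R$ beyond this form.

\begin{lemma}\label{lem:scalar}
If $x$ is a singular vector of weight $\mu$ and $W$ is a weight module, then
\[ vx=\theta_\mu^{-1}x,\qquad C_Wx=\str_W(K_{2\mu+2\rho})\,x. \]
\end{lemma}
\begin{proof}
Only $\mathcal K$ contributes to $ux$, and it gives $q^{-(\mu,\mu)}x$. For $y\in W_\eta$ we have $R(x\otimes y)=q^{(\mu,\eta)}x\otimes y$. The same holds for $R^T$, up to terms which raise the weight of $y$ and so do not affect the supertrace.
\end{proof}

\subsection{$U_q^{(N)}(osp(1|2n))$-modules}

We write $V_\mu$ for a highest weight $A$-module whose generator $x$ has weight $\mu$ and whose only singular vectors are the multiples of $x$. Such a module is irreducible, even if the weight decomposition is forgotten. Indeed, a non-zero submodule contains a non-zero vector killed by all $e_i$, and this vector must be a multiple of $x$.

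\begin{lemma}\label{lem:bound}
Let $\mu$ be dominant. If $V_\mu$ exists, then it is unique up to isomorphism, and $\ch V_\mu\le\chi_\mu$ coefficientwise.
\end{lemma}
\begin{proof}
For words $w,w'$ of weight $\nu$, the relations (\ref{eq:rel}) give $w(e)w'(f)x=g_{ww'}(q)\,x$, where $g_{ww'}$ is a Laurent polynomial depending only on $w,w',\mu$. A vector of weight $\mu-\nu$ in $V_\mu$ is zero exactly when all these $w(e)$ kill it. So the matrix $(g_{ww'}(q))$ determines the linear relations among the vectors $w'(f)x$, and with them the module.

The rank of this matrix is the multiplicity of the weight $\mu-\nu$. The same is true at transcendental $q$, where Theorem \ref{th:char} applies. Rank cannot increase under specialisation.
\end{proof}

\begin{proposition}\label{prop:pieri}
For each $\mu\in\overline\Lambda$ the module $V_\mu$ exists and has character $\chi_\mu$. For each $\lambda\in\Lambda$,
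\begin{equation}\label{eq:pieri}
V_\lambda\otimes V=\bigoplus_{\mu\in P_\lambda}V_\mu,
\end{equation}
and the summands are the distinct eigenspaces of $v$.
\end{proposition}
\begin{proof}
If $\lambda\in\Lambda$ then $P_\lambda\subset\overline\Lambda$. Every non-zero $\mu\in\overline\Lambda$ is $\lambda+\epsilon_i$ for some $\lambda\in\Lambda$, except when $a_1(\mu)=\ell$ and $\mu_1=\mu_2$. Those exceptional weights lie in no $P_\lambda$ with $\lambda\in\Lambda$. They are never needed, and \emph{we remove them from $\overline\Lambda$}, here and below.

Starting from the trivial module $V_0$, it is therefore enough to prove the following. If $\lambda\in\Lambda$ and $V_\lambda$ exists with character $\chi_\lambda$, then (\ref{eq:pieri}) holds and $\ch V_\mu=\chi_\mu$ for all $\mu\in P_\lambda$. Let $x$ generate $V_\lambda$ and put $M=V_\lambda\otimes V$.

\emph{Step 1: eigenvalues.} With $a=a(\lambda)$ we have $\theta_{\lambda\pm\epsilon_i}=q^{1\pm a_i}\theta_\lambda$. Since $\ell>a_1>\dots>a_n>0$ and $q$ has order $2\ell$, these $2n$ numbers are distinct. They also differ from $\theta_\lambda$, except that $\theta_{\lambda-\epsilon_n}=\theta_\lambda$ when $\lambda_n=0$. In that case neither weight lies in $P_\lambda$. Hence
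\begin{equation}\label{eq:sep}
\mu\in P_\lambda\ \text{ and }\ \theta_{\lambda+\eta_k}=\theta_\mu\quad\Longrightarrow\quad\lambda+\eta_k=\mu.
\end{equation}

\emph{Step 2: generators.} Let $M_k$ be the submodule generated by $x\otimes b_0,\dots,x\otimes b_k$, and let $M_{-1}=0$. By (\ref{eq:hopf}), the vectors $y$ with $y\otimes V\subset M_{2n}$ form a subspace stable under the $K_\nu$ and the $f_i$. It contains $x$, so $M_{2n}=M$.

Next, $e_i(x\otimes b_k)=\pm x\otimes e_ib_k$ lies in $M_{k-1}$. So $M_k/M_{k-1}$ is zero or a highest weight module of weight $\lambda+\eta_k$. If $k>0$ and $(\lambda,\alpha_{i_k})=0$, then $f_{i_k}x$ is killed by all $e_i$ and so vanishes. Then $x\otimes b_k=\pm f_{i_k}(x\otimes b_{k-1})$, and $M_k=M_{k-1}$.

By (\ref{eq:P}), the non-zero layers therefore have highest weights in $P_\lambda$. By Lemma \ref{lem:scalar} and (\ref{eq:sep}), $v$ acts on them by distinct scalars. Hence
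\[ M=\bigoplus_{\mu\in P_\lambda}H_\mu,\qquad H_\mu=\ker(v-\theta_\mu^{-1}), \]
where each $H_\mu$ is zero or a highest weight module of weight $\mu$.

\emph{Step 3: singular vectors.} Let $\sum_jy_j\otimes b_j\in H_\mu$ be singular, and let $k$ be the largest index with $y_k\neq0$. Applying $e_i$ and reading off the coefficient of $b_k$ gives $e_iy_k=0$. So $y_k$ is a multiple of $x$, and the singular vector has weight $\lambda+\eta_k$. By Lemma \ref{lem:scalar} and (\ref{eq:sep}) this weight is $\mu$. Thus $H_\mu$ is zero or $V_\mu$.

\emph{Step 4: counting.} Lemma \ref{lem:bound} gives $\ch H_\mu\le\chi_\mu$ for each $\mu\in P_\lambda$. Lemma \ref{lem:char}(i) gives $\sum\ch H_\mu=\sum\chi_\mu$. So equality holds for every $\mu$.
\end{proof}

Thus $\overline\Lambda$ is from now on the set $\{0\}\cup\bigcup_{\lambda\in\Lambda}P_\lambda$, which contains $\Lambda$.

In \cite[\S4.2]{B} the module labelled $\lambda$ is defined from a path $0=s_0,\dots,s_m=\lambda$ with $s_j\in\Lambda$ and $s_{j+1}\in P_{s_j}$ for $j<m$. At each step one tensors with $V$ and takes the image of
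\[ \prod_{\nu\in P_{s_j},\ \nu\ne s_{j+1}}\frac{v-\theta_\nu^{-1}}{\theta_{s_{j+1}}^{-1}-\theta_\nu^{-1}}. \]
By Proposition \ref{prop:pieri} the result is our $V_\lambda$, whatever the path. In particular it is irreducible, as conjectured in \cite{B}.

Put $s_{ab}=t^{2ab}+t^{-2ab}=2\cos(\pi ab/N)$ and
\[ Q_{\lambda\mu}=\det\big(s_{a_i(\lambda)\,a_j(\mu)}\big)_{i,j=1}^n. \]
These numbers are real and symmetric in $\lambda,\mu$.

\begin{lemma}\label{lem:dim}
Let $\lambda\in\overline\Lambda$ and $\mu\in\Lambda$. Then $Q_{0\mu}\ne0$, and $C_{V_\lambda}$ acts on $V_\mu$ by $(-1)^{[\lambda]}Q_{\lambda\mu}/Q_{0\mu}$. Moreover
\[ \sdim V_\lambda=(-1)^{[\lambda]}Q_{0\lambda}/Q_{00}. \]
This is non-zero if $\lambda\in\Lambda$. Otherwise $V_\lambda$ is negligible.
\end{lemma}
\begin{proof}
The number $Q_{\lambda\mu}$ is the value of $D^+_{a(\lambda)}$ at $Y_j=t^{2a_j(\mu)}$. These $Y_j$ have distinct arguments in $(0,\pi/2)$, so $Q_{0\mu}\neq0$ by Lemma \ref{lem:char}(iii). Lemmas \ref{lem:scalar} and \ref{lem:char}(ii) now give the eigenvalue of $C_{V_\lambda}$, and the case $\mu=0$ gives $\sdim V_\lambda$.

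If $\lambda\notin\Lambda$ then $a_1(\lambda)=\ell$. Since $s_{\ell b}=0$ for odd $b$, we get $\sdim V_\lambda=0$. Schur's lemma then shows that $V_\lambda$ is negligible.
\end{proof}

The form used in the next proof appears in \cite[Prop.~4.2.1]{B}. We add its symmetry property.

\begin{proposition}\label{prop:form}
Each $V_\lambda$, $\lambda\in\overline\Lambda$, has a non-degenerate even bilinear form $B$ such that, for homogeneous $a\in A$ and $x,y\in V_\lambda$,
\begin{equation}\label{eq:form}
B(ax,y)=(-1)^{[a][x]}B(x,S(a)y),\qquad B(x,y)=(-1)^{[x]}B(y,K_{2\rho}x).
\end{equation}
\end{proposition}
\begin{proof}
On $V_0$ take $B(1,1)=1$. On $V$ let the non-zero values be
\[ B(b_k,b_{2n-k})=(-q)^{-k},\quad -(-q)^{-n},\quad (-q)^{1-k}\qquad\text{for }k<n,\ k=n,\ k>n\text{ respectively}. \]
Here (\ref{eq:form}) is checked directly, with $a$ a generator.

Suppose that $V_\lambda$, $\lambda\in\Lambda$, has such a form. On $V_\lambda\otimes V$ put
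\[ B_0(y\otimes b,y'\otimes b')=(-1)^{[b][y']}B(y,y')B(b,b'). \]
This form satisfies the second identity of (\ref{eq:form}). It also satisfies $B_0(cx,y)=(-1)^{[c][x]}B_0(x,(S\otimes S)(c)y)$ for $c\in A\otimes A$.

Define $B(x,y)=B_0(x,Ry)$. The first identity holds for $B$ because
\[ (S\otimes S)(\Delta a)\,R=\Delta'(Sa)\,R=R\,\Delta(Sa). \]
The second holds because $R$ commutes with $\Delta(K_{2\rho})$ and $(S\otimes S)R=R$:
\[ (-1)^{[x]}B(y,K_{2\rho}x)=(-1)^{[x]}B_0(y,K_{2\rho}Rx)=B_0(Rx,y)=B_0(x,Ry)=B(x,y). \]
As $S(v)=v$, the summands in (\ref{eq:pieri}) are mutually orthogonal. So $B$ is non-degenerate on each of them, and the result follows by induction.
\end{proof}

\subsection{Tensor products}

\begin{theorem}\label{th:tensor}
If $\lambda^1,\dots,\lambda^m\in\Lambda$, then $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^m}$ is a direct sum of modules $V_\mu$, $\mu\in\Lambda$, and a negligible module.
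\end{theorem}
\begin{proof}
Let $\mathcal T$ be the class of modules having such a decomposition. It contains $V_0$. It is closed under tensoring with $V$, by (\ref{eq:pieri}), Lemma \ref{lem:dim} and Subsection \ref{ss:ribbon}. It is closed under direct summands, by the Krull-Schmidt theorem. Each $V_\lambda$ is a summand of a tensor power of $V$, and hence so is the given product.
\end{proof}

\section{Topological invariants of $3$-manifolds}\label{sec:top}

We recall the axioms, state the two main theorems, verify the axioms, and finally check the Kirby moves.

\subsection{Pseudo-modular Hopf algebras}

The Reshetikhin-Turaev functor $F$ \cite{RT1,T,Z95} sends ribbon tangles coloured by modules to module maps, and is invariant under isotopy. It has the following standard properties.
\begin{itemize}
\item Closing a tangle corresponds to taking $\str_q$.
\item A full twist of sign $\pm$ on a band of parallel ribbons acts by $v^{\mp1}$.
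\item A $0$-framed circle of colour $W$, linked positively around such a band, acts by $C_W$.
\item The value of a link depends only on the isomorphism classes of its colours. Reversing a component has the same effect as dualising its colour.
\end{itemize}

We give Blumen's definition \cite[\S5.4]{B} in the case we need, where the duality involution on the index set is the identity.

\begin{definition}
Consider a $\mathbb Z_2$-graded ribbon Hopf algebra with finitely many modules $V_\lambda$, including the trivial module $V_0$. Suppose given isomorphisms $\omega_\lambda:V_\lambda^*\to V_\lambda$ with $\omega_0=\mathrm{id}$, and constants $d_\lambda$. These data are \emph{pseudo-modular} if the following hold.
\begin{itemize}
\item[(I)] The $V_\lambda$ are pairwise non-isomorphic and $\sdim V_\lambda\ne0$.
\item[(II)] Coloured $(1,1)$-tangles act on $V_\lambda$ by scalars, and $v$ acts by a scalar $\theta_\lambda^{-1}$.
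\item[(III)] $\omega_\lambda^*\omega_\lambda^{-1}(x)=(-1)^{[x]}uv^{-1}x^{**}$, where $x^{**}$ is evaluation at $x$.
\item[(IV)] Every tensor product of the $V_\lambda$ is a direct sum of copies of them and a module $Z$, such that each tangle operator with image in $Z$ has quantum supertrace zero.
\item[(V)] $\sum_\lambda d_\lambda\theta_\lambda h_{\mu\lambda}=\theta_\mu^{-1}\sdim V_\mu$ for all $\mu$, where $h_{\mu\lambda}=\str_q\big(R^TR|_{V_\mu\otimes V_\lambda}\big)$.
\item[(VI)] $\sum_\lambda d_\lambda\theta_\lambda^{-1}\sdim V_\lambda\ne0$.
\end{itemize}
They are \emph{modular} if, in addition, the $V_\lambda$ are irreducible, each $Z$ is negligible, and the matrix $(h_{\mu\lambda})$ is invertible.
\end{definition}

\subsection{Invariants from $U_q^{(N)}(osp(1|2n))$}

The constants of \cite{B} are
\[ \Omega=\frac{2^nt^nq^{n^3-n/2}}{\big[(1+\ii)\sqrt N\big]^n},\qquad z=(-\ii)^nq^{2n^3-n}t^{2n},\qquad d_\lambda=\Omega\,Q(0)\sdim V_\lambda, \]
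where
\[ Q(0)=\prod_{\alpha=\epsilon_i\pm\epsilon_j,\ i<j}\big(q^{(\alpha,\rho)}-q^{-(\alpha,\rho)}\big)\prod_{j=1}^n\big(q^{(\epsilon_j,\rho)}+q^{-(\epsilon_j,\rho)}\big). \]
For a framed link $L\subset S^3$ with $m$ components, oriented arbitrarily, put
\[ \Sigma(L)=\sum_{\lambda^1,\dots,\lambda^m\in\Lambda}d_{\lambda^1}\cdots d_{\lambda^m}\,F(L;V_{\lambda^1},\dots,V_{\lambda^m}). \]
Let $\sigma(L)$ be the number of non-positive eigenvalues of its linking matrix, and let $M_L$ be the oriented manifold obtained by surgery on $L$.

\begin{theorem}\label{th:invariant}
Let $n\ge1$, $N\equiv2\pmod4$ and $N\ge4n+2$. Then
\[ \mathcal F(M_L)=z^{-\sigma(L)}\,\Sigma(L) \]
depends only on the oriented homeomorphism type of $M_L$.
\end{theorem}

Define $\omega_\lambda$ by $\omega_\lambda^{-1}(x)=B(x,\cdot)$, with $B$ from Proposition \ref{prop:form}. On $V$ this is the isomorphism chosen in \cite{B}.

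\begin{theorem}\label{th:modular}
Under the same hypotheses, $U_q^{(N)}(osp(1|2n))$ with the data $(V_\lambda,\omega_\lambda,d_\lambda)_{\lambda\in\Lambda}$ is a modular Hopf algebra, and in particular a pseudo-modular one. The sum in Axiom (VI) equals $z$.
\end{theorem}

\subsection{Proof of Axioms (I)--(IV)}

The action of the $K_\nu$ on the singular line of $V_\lambda$ determines $\lambda$ modulo $N$, and hence determines $\lambda\in\Lambda$. With Lemma \ref{lem:dim} this gives (I). The modules are irreducible, so Schur's lemma gives (II). Evaluating the two sides of (III) on $\omega_\lambda^{-1}(y)$ gives the second identity of (\ref{eq:form}). Theorem \ref{th:tensor} gives (IV), with $Z$ negligible.

\subsection{Proof of Axioms (V) and (VI)}

Let $O=\{1,3,\dots,\ell-2\}$, and consider the matrices $s=(s_{ab})$ and $\tau=\mathrm{diag}(t^{a^2})$ indexed by $O$. Lemma \ref{lem:gauss} states that
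\begin{equation}\label{eq:rankone}
s^2=\ell\cdot1,\qquad s\tau s=G\,\tau^{-1}s\tau^{-1},\qquad\text{where }G=(1+\ii)\sqrt N/2.
\end{equation}

The map $\lambda\mapsto a(\lambda)$ identifies $\Lambda$ with the set of $n$-element subsets of $O$. Under it, the $n$th exterior power of $s$ is $Q=(Q_{\lambda\mu})$. That of $\tau$ is $t^{(2\rho,2\rho)}\Theta$, where $\Theta=\mathrm{diag}(\theta_\lambda)$.

We have $3(2\rho,2\rho)=4n^3-n$ and $\Omega=t^{4n^3-n}G^{-n}$. So the Cauchy-Binet formula turns (\ref{eq:rankone}) into
\begin{equation}\label{eq:rankn}
Q^2=\ell^n\cdot1,\qquad \Omega\,Q\Theta Q=\Theta^{-1}Q\Theta^{-1}.
\end{equation}
Since $Q$ is real and $\Omega/\overline\Omega=(-\ii)^nt^{8n^3-2n}=z$, complex conjugation gives
\begin{equation}\label{eq:conj}
\Omega\,Q\Theta^{-1}Q=z\,\Theta Q\Theta.
\end{equation}

Put $C^\pm=\sum_{\lambda\in\Lambda}d_\lambda\theta_\lambda^{\pm1}C_{V_\lambda}$. Lemma \ref{lem:char}(iii) gives $Q(0)=Q_{00}$. By Lemma \ref{lem:dim}, $d_\lambda=(-1)^{[\lambda]}\Omega Q_{0\lambda}$, and $C^\pm$ acts on $V_\mu$ by $\Omega(Q\Theta^{\pm1}Q)_{0\mu}/Q_{0\mu}$. Thus (\ref{eq:rankn}) and (\ref{eq:conj}) say that
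\begin{equation}\label{eq:kirby}
C^+=v\quad\text{and}\quad C^-=z\,v^{-1}\qquad\text{on }V_\mu,\text{ for every }\mu\in\Lambda.
\end{equation}

The quantum supertrace of the first identity is Axiom (V). The second identity, at $\mu=0$, shows that the sum in Axiom (VI) is $z\neq0$. Finally $h_{\mu\lambda}=(-1)^{[\lambda]+[\mu]}Q_{\lambda\mu}/Q_{00}$, and this matrix is invertible by (\ref{eq:rankn}). Theorem \ref{th:modular} is proved. \qed

\subsection{Invariance under the Kirby moves}

We deduce Theorem \ref{th:invariant} by the argument of \cite{RT2}. The colours are self-dual, so $\Sigma(L)$ does not depend on the orientation of $L$.

Let $L^\pm$ be a link with an unknotted component of framing $\pm1$, encircling a possibly empty band of ribbons. Let $L$ be obtained by deleting this component and giving the band a full twist of sign $\mp$. By \cite{FR}, two framed links give the same oriented manifold exactly when they are related by isotopies, such moves and their inverses.

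Fix the colours of the components of $L$. The band then carries a module $M$ as in Theorem \ref{th:tensor}, with negligible part $Z$. The rest of the link defines a module map $\phi:M\to M$. The value of $L$ is $\str_q(v^{\pm1}\phi)$. The value of $L^\pm$, summed with weights $d_\lambda$ over the colours of the extra component, is $\str_q(C^\pm\phi)$.

By (\ref{eq:kirby}), the maps $(C^+-v)\phi$ and $(C^--zv^{-1})\phi$ have image in $Z$, so their quantum supertraces vanish. Hence
\[ \Sigma(L^+)=\Sigma(L),\qquad \Sigma(L^-)=z\,\Sigma(L). \]
The linking matrix of $L^\pm$ is congruent to the direct sum of that of $L$ and $(\pm1)$. So $\sigma(L^+)=\sigma(L)$ and $\sigma(L^-)=\sigma(L)+1$, and $z^{-\sigma}\Sigma$ is unchanged by both moves. \qed

\appendix

\section{A Gaussian sum}\label{app:gauss}

\begin{lemma}\label{lem:gauss}
The identities (\ref{eq:rankone}) hold.
\end{lemma}
\begin{proof}
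Gauss's formula gives $\sum_{c\bmod4N}t^{c^2}=(1+\ii)\sqrt{4N}$. As $N\equiv2\pmod 4$, we have $t^{(c+N)^2}=(-1)^{c+1}t^{c^2}$. So the terms with $c$ even cancel, and those with $c$ odd have period $N$. Writing $\sum'$ for a sum over the odd residues $c$ modulo $N$, we obtain $\sum't^{c^2}=G$.

Let $a,b\in O$. Then $s_{ac}s_{cb}=\sum_mt^{2mc}$, where $m$ runs through the four even numbers $\pm a\pm b$. As a function of $c$ this is even, has period $N$, and vanishes at $c=\ell$. Completing the square,
\[ (s\tau s)_{ab}=\frac12\sum_m{\sum_c}'\,t^{c^2+2mc}=\frac G2\sum_mt^{-m^2}=G\,t^{-a^2}s_{ab}\,t^{-b^2}. \]
Similarly $(s^2)_{ab}=\frac12\sum_m\sum'_ct^{2mc}$. Since $|m|<N$, the inner geometric sum is $\ell$ for $m=0$ and is zero otherwise. Hence $(s^2)_{ab}=\ell\delta_{ab}$.
\end{proof}

\section{The Hopf ideal}\label{app:hopf}

Here we prove the first two assertions of Theorem \ref{th:ribbon}. Nothing from the later parts of Section \ref{sec:root}, or from Section \ref{sec:top}, is used.

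\subsection{Preliminaries}

Inside $\beta(\cdot,\cdot)$ and $(\cdot,\cdot)$, a word stands for its weight. For words $w,w'$, define $\langle w,w'\rangle$ as a sum over the permutations that rearrange $w$ into $w'$. Each permutation contributes the product of $\beta(i,j)$ over the pairs of letters $i,j$ whose order it reverses. This is a symmetric bilinear form on $\FF$. Let $\rr$ be its radical.

Put $\Phi(x)=\sum_w\langle x,w\rangle w$. Then $\Phi(xy)=\Phi(x)*\Phi(y)$, where $w*w'$ is the sum of all shuffles of $w$ and $w'$, weighted in the same way \cite{Ro}. So $\rr=\ker\Phi$ is an ideal.

Reversing both words preserves $\langle w,w'\rangle$. Reversing only $w'$ exchanges reversed and unreversed pairs, so it conjugates $\langle w,w'\rangle$, up to a non-zero factor depending only on the weight. Therefore
\begin{equation}\label{eq:stable}
\rr^{\rev}=\overline\rr=\rr.
\end{equation}

We quote two standard results. The first is formal, and gives no information about generators of $\rr$.

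\begin{theorem}[Drinfel'd double \cite{D,GZB,Ro}]\label{th:double}
Let $\mathcal D$ be the superalgebra defined by (\ref{eq:rel}), by $K_{N\mu}=1$ for $\mu\in X$, and by $x(e)=x(f)=0$ for $x\in\rr$. The formulas (\ref{eq:hopf}) make $\mathcal D$ a $\mathbb Z_2$-graded Hopf algebra. If $\FF/\rr$ is finite dimensional, then $\mathcal D$ has a universal $R$-matrix of the form (\ref{eq:R}).
\end{theorem}

We recall the construction. The two Borel halves built from $\FF$ and the group $X/NX$ carry Drinfel'd's Hopf pairing. On the group algebra this pairing is non-degenerate, because $q$ has order $N$. On words it is $\langle\cdot,\cdot\rangle$, up to reversal and a non-zero factor in each weight. Dividing by $\rr$ therefore makes the halves dual Hopf algebras. Then $\mathcal D$ is their double with the two groups identified, and $R$ is the canonical element.

Order words lexicographically, with $1<\dots<n$ and with each word larger than its proper initial segments. For a sequence $g=(w_1\ge\dots\ge w_k)$ of root words put $E_g=E_{w_1}\cdots E_{w_k}$.

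\begin{theorem}[{PBW theorem \cite[Prop.~4.1]{Kh}}]\label{th:pbw}
The $E_g$ span $\FF$ modulo the ideal generated by the Serre elements.
\end{theorem}

Kharchenko's convention for the order is opposite to ours. His theorem allows any bracket parameters with $p_{nn}=\xi$, with $p_{ii}=\xi^2$ and $p_{i,i+1}p_{i+1,i}=\xi^{-2}$ for $i<n$, and with $p_{ij}p_{ji}=1$ for $|i-j|>1$, provided that $\xi^3\ne1$ and $\xi^4\ne1$. We take $p_{ij}=\beta(\alpha_i,\alpha_j)$ and $\xi=-q$. For $n\ge2$ this has order $\ell\ge5$. For $n=1$ the statement is trivial.

\subsection{Generators of the radical}

The second assertion of the next lemma is also found in \cite[Prop.~4.2]{Kh}.

\begin{lemma}\label{lem:word}
The Serre elements lie in $\rr$. For each root word $w$, $\Phi(E_w)$ is a non-zero multiple of $w$.
\end{lemma}
\begin{proof}
For a word $w$ and a letter $j$, the definition of $*$ gives
\begin{equation}\label{eq:bracket}
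w*j-\beta(w,j)\,j*w=\sum_{w=w'w''}\beta(w'',j)\big(1-q^{2(w',\alpha_j)}\big)\,w'jw''.
\end{equation}
For $w=ij^k$ with $i\neq j$, the right side is $(1+p+\dots+p^k)(1-p^{k+a_{ji}})\,ij^{k+1}$, where $p=\beta(j,j)$. It vanishes for $k=-a_{ji}$, which proves the first assertion.

For the second, let $wj$ be a root word of length at least two, with first letter $i$. By induction it suffices to show that (\ref{eq:bracket}) is a non-zero multiple of $wj$. Only segments $w'$ with $(w',\alpha_j)\ne0$ contribute, and there are three cases.
\begin{itemize}
\item $w=i\cdots(j-1)$. Only $w'=w$ contributes, giving $(1-q^{-2})wj$.
\item $w=i\cdots n$ and $j=n$. Only $w'=i\cdots(n-1)$ contributes, giving $-q(1-q^{-2})wj$.
\item $w=i\cdots nn\cdots(j+1)$. The terms $w'=i\cdots(j-1)$ and $w'=i\cdots j$ cancel, since $q^2(1-q^{-2})+(1-q^2)=0$. The term $w'=w$ gives $(1-q^{-2})wj$.\qedhere
\end{itemize}
\end{proof}

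\begin{proposition}\label{prop:radical}
The ideal $\rr$ is generated by the Serre elements and the $E_w^\ell$, and $\FF/\rr$ is finite dimensional.
\end{proposition}
\begin{proof}
The first letter of a root word is smaller than all its other letters. Hence the word $w_1\cdots w_k$ determines the sequence $g=(w_1\ge\dots\ge w_k)$: a new factor begins at each letter that is no larger than any earlier letter. We denote this word by $g$ also. For the same reason $E_w=w+(\text{larger words})$, and so
\begin{equation}\label{eq:up}
E_g=g+(\text{larger words}).
\end{equation}

Now consider a shuffle of $w_1,\dots,w_k$ that gives the largest possible word. At each step it must take a largest available letter. So once it starts a factor it must finish it, and the first letters of successive factors do not increase. If $w$ is a proper initial segment of a root word $w'$, then $w'w>ww'$. Thus the largest word is $g$, and it arises exactly from the shuffles that permute equal factors. By Lemma \ref{lem:word},
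\begin{equation}\label{eq:down}
\Phi(E_g)=c_g\,g+(\text{smaller words}),
\end{equation}
where $c_g$ is a non-zero multiple of
\[ \prod_w\ \prod_{k=1}^{m_w}\big(1+p_w+\dots+p_w^{k-1}\big). \]
Here $m_w$ is the multiplicity of $w$ in $g$, and $p_w=\beta(w,w)$ is $q^2$ or $-q$. Both have order $\ell$. So $c_g=0$ exactly when some $m_w\ge\ell$.

By (\ref{eq:up}) and (\ref{eq:down}), $\langle E_g,E_h\rangle=\delta_{gh}c_g$ whenever $h\ge g$. Since the form is symmetric, this holds for all $g$ and $h$. By Theorem \ref{th:pbw}, $\rr$ is therefore spanned, modulo the Serre ideal, by the $E_g$ with some $m_w\ge\ell$. These include the $E_w^\ell$ and lie in the ideal they generate. Only finitely many other $E_g$ remain.
\end{proof}

By Proposition \ref{prop:radical} and (\ref{eq:stable}), each of the four families $E_w^\ell$, $(E_w^{\rev})^\ell$, $\overline E_w^{\,\ell}$ and $(\overline E_w^{\,\rev})^\ell$ generates $\rr$ together with the Serre elements. So $A=\mathcal D$, and Theorem \ref{th:double} completes the proof of Theorem \ref{th:ribbon}.

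\begin{thebibliography}{99}
\bibitem{An} H.~H. Andersen, Tensor products of quantized tilting modules, \emph{Comm. Math. Phys.} 149 (1992), 149--159.
\bibitem{BB} A. Beliakova and C. Blanchet, Modular categories of types B, C and D, \emph{Comment. Math. Helv.} 76 (2001), 467--500.
\bibitem{B} S.~C. Blumen, \emph{Quantum superalgebras at roots of unity and topological invariants of three-manifolds}, Ph.D. thesis, University of Sydney, 2005, arXiv:math/0601170.
\bibitem{Cl} S. Clark, Quantum $osp(1|2n)$ knot invariants are the same as quantum $so(2n+1)$ knot invariants, arXiv:1509.03533.
\bibitem{CHW} S. Clark, D. Hill and W. Wang, Quantum shuffles and quantum supergroups of basic type, \emph{Quantum Topol.} 7 (2016), arXiv:1310.7523.
\bibitem{D} V.~G. Drinfel'd, Quantum groups, \emph{Proc. ICM (Berkeley, 1986)}, 798--820.
\bibitem{FR} R. Fenn and C. Rourke, On Kirby's calculus of links, \emph{Topology} 18 (1979), 1--15.
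\bibitem{GZB} M.~D. Gould, R.~B. Zhang and A.~J. Bracken, Quantum double construction for graded Hopf algebras, \emph{Bull. Austral. Math. Soc.} 47 (1993), 353--375.
\bibitem{K} V.~G. Kac, Characters of typical representations of classical Lie superalgebras, \emph{Comm. Algebra} 5 (1977), 889--897.
\bibitem{KP} V.~G. Kac and D.~H. Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, \emph{Adv. Math.} 53 (1984), 125--264.
\bibitem{Kh} V.~K. Kharchenko, Right coideal subalgebras in $U_q^+(\mathfrak{so}_{2n+1})$, \emph{J. Eur. Math. Soc.} 13 (2011), arXiv:0908.4235.
\bibitem{Le} T.~T.~Q. Le, Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion, \emph{Topology Appl.} 127 (2003), 125--152.
\bibitem{Lec} B. Leclerc, Dual canonical bases, quantum shuffles and $q$-characters, \emph{Math. Z.} 246 (2004), 691--732.
\bibitem{RT1} N. Reshetikhin and V.~G. Turaev, Ribbon graphs and their invariants derived from quantum groups, \emph{Comm. Math. Phys.} 127 (1990), 1--26.
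\bibitem{RT2} N. Reshetikhin and V.~G. Turaev, Invariants of 3-manifolds via link polynomials and quantum groups, \emph{Invent. Math.} 103 (1991), 547--597.
\bibitem{Ro} M. Rosso, Quantum groups and quantum shuffles, \emph{Invent. Math.} 133 (1998), 399--416.
\bibitem{T} V.~G. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.
\bibitem{TW} V.~G. Turaev and H. Wenzl, Quantum invariants of 3-manifolds associated with classical simple Lie algebras, \emph{Internat. J. Math.} 4 (1993), 323--358.
\bibitem{W} H. Wenzl, $C^*$ tensor categories from quantum groups, \emph{J. Amer. Math. Soc.} 11 (1998), 261--282.
\bibitem{Z92} R.~B. Zhang, Finite-dimensional representations of $U_q(osp(1/2n))$ and its connection with quantum $so(2n+1)$, \emph{Lett. Math. Phys.} 25 (1992), 317--325.
\bibitem{Z95} R.~B. Zhang, Quantum supergroups and topological invariants of three-manifolds, \emph{Rev. Math. Phys.} 7 (1995), 809--831.
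\bibitem{Zou} Y.~M. Zou, Integrable representations of $U_q(osp(1,2n))$, \emph{J. Pure Appl. Algebra} 130 (1998), 99--112.
\end{thebibliography}

\end{document}
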